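# A one-page proof that the fast escaping set of cosh is a spider's web

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rempe proved that the fast escaping set of $\cosh$ is a spider's web. We give a short, self-contained proof that uses only basic complex analysis and plane topology. It also shows that the web has a loop in every annulus $r\le |z|\le 4r$ with $r$ large. In a separate section we use the same construction to remove two hypotheses from Rempe's more general theorem, answering one of his questions.

## 1. Introduction

Let $f$ be a transcendental entire function. Write $D(r)=\{|z|<r\}$ and $M(r)=\max_{|z|\le r}|f(z)|$, and let $f^n$ and $M^n$ denote iterates. Fix $R>0$ such that $M(r)>r$ for all $r\ge R$. The *escaping set* and the *fast escaping set* are

$$I(f)=\{z: f^n(z)\to\infty\},$$

$$A(f)=\{z:\text{there is }\ell\ge0\text{ such that }|f^{n+\ell}(z)|\ge M^n(R)\text{ for all }n\ge0\}.$$

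Throughout, $X$ denotes either $A(f)$ or $I(f)$. Directly from the definitions,

$$A(f)\subset X\subset I(f)\qquad\text{and}\qquad f^{-1}(X)\subset X. \tag{1}$$

Following Rippon and Stallard [RS], a set $E\subset\mathbb C$ is a *spider's web* if it is connected and there are bounded simply connected domains $G_0\subset G_1\subset\cdots$ with $\bigcup_m G_m=\mathbb C$ and $\partial G_m\subset E$.

**Theorem A** (Rempe [Re, Theorem 1.2]). *The sets $A(\cosh)$ and $I(\cosh)$ are spiders' webs.*

### Previous work

Theorem A disproved a conjecture of Sixsmith [Si] and answered a question from [RS]. The only proof I know is Rempe's, which combines four ingredients:

- Pardo-Simón's topological model for $\cosh$ and her description of how its dynamic rays land [P1, P2];
- estimates for hyperbolic orbifold metrics;
- a theorem of Evdoridou and Sixsmith [ES], applied to $\frac12\cosh$;
- Sixsmith's criterion for $A(f)$ to be a spider's web [Si].

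### What is new

The proof in Section 2 uses none of these ingredients, and no other theorem of complex dynamics. We write down a bounded open set and check from its definition that its boundary lies in $A(\cosh)$. This also locates the loops: for every $r\ge\max(R,\pi)$ there is a simply connected domain $G$ with

$$D(r)\subset G\subset D(4r)\qquad\text{and}\qquad \partial G\subset A(\cosh).$$

The simplification does not cost generality. In Section 3, which is not needed for Theorem A, we combine the construction with published results on functions of finite order to prove the following.

**Theorem B.** *Let $f$ be a transcendental entire function of finite order with finitely many critical values, no finite asymptotic values, and critical points of uniformly bounded degree. Let $X$ be $A(f)$ or $I(f)$. If all critical values lie in $X$, then $X$ is a spider's web.*

For $X=A(f)$, Rempe [Re, Theorem 4.2] proved this under two further hypotheses: that $f$ is strongly postcritically separated, and that no two dynamic rays land together. Theorem B answers his Question 4.3, which asks whether the second hypothesis can be dropped. It also answers his Question 4.4 when the degrees of the critical points are bounded.

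### Sources of ideas

Obtaining loops as boundaries of sets of orbits that fall behind a prescribed rate of escape goes back to [RS] and to Evdoridou [Ev]; see also [ER, ES]. The fact that an orbit with large real part keeps growing while its imaginary parts are controlled is standard in exponential dynamics; see [ER, §2]. That the iterated preimages of $\mathbb R$ form a dense connected set is noted in [Re, §4], and a similar argument for $\cosh^2$ appears in [RS, §5]. We prove what we need of these facts.

## 2. Proof of Theorem A

The following lemma holds for every transcendental entire function $f$. For $\cosh$, the sets $S_n$ will be horizontal strips.

**Lemma 1.** *Let $r\ge R$ and $r_n=M^n(r)$. Suppose that open sets $S_n\subset\mathbb C$ and numbers $\rho_n\ge r_n$ satisfy, for all $n\ge0$:*

*(a) $D(r_n)\subset S_n$ and $\partial S_n\subset X$;*

*(b) if $z\in S_n$ and $|f(z)|<\rho_{n+1}$, then $|z|<\rho_n$.*

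*Then there is a simply connected domain $G$ with $D(r)\subset G\subset D(\rho_0)$ and $\partial G\subset X$.*

*Proof.* Let

$$U=\{z:\ f^k(z)\in S_k\text{ for all }k\ge0,\ \text{ and }\ |f^n(z)|<r_n\text{ for some }n\ge0\}.$$

*The set $U$ is open and contains $D(r)$.* By the maximum principle, $f(D(r_n))\subset D(r_{n+1})$. So if $|f^n(z)|<r_n$, the conditions $f^k(z)\in S_k$ with $k\ge n$ hold automatically. Only the finitely many open conditions with $k<n$ remain.

*We have $U\subset D(\rho_0)$.* If $z\in U$, then $|f^n(z)|<r_n\le\rho_n$ for some $n$. Applying (b) to $f^{n-1}(z),\dots,f(z),z$ in turn gives $|z|<\rho_0$.

*We have $\partial U\subset X$.* Let $z\in\overline U\setminus X$. By continuity, $f^k(z)\in\overline{S_k}$ for all $k$. By (1) and (a), $f^k(z)\notin\partial S_k$, so $f^k(z)\in S_k$ for all $k$. Since $z\notin A(f)$, there is an $n$ with $|f^n(z)|<M^n(R)\le r_n$. Hence $z\in U$, and so $z\notin\partial U$.

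It remains to fill in the holes. Let $K$ be the component of $\hat{\mathbb C}\setminus U$ containing $\hat{\mathbb C}\setminus D(\rho_0)$, and let $G$ be the component of $\hat{\mathbb C}\setminus K$ containing $D(r)$. As a complementary component of a continuum, $G$ is simply connected. Moreover, $\partial G\subset\partial K\subset\partial U\subset X$. ∎

Now let $f=\cosh$. From $|\cosh(x+iy)|^2=\sinh^2x+\cos^2y$ we get

$$M(r)=\cosh r\qquad\text{and}\qquad |f(z)|\ge\sinh|\operatorname{Re}z|.$$

Since $\cosh x>x$ on $\mathbb R$, every real orbit eventually exceeds $R$, and from then on it is an orbit of $M$. Thus $\mathbb R\subset A(f)$. By (1), the sets $L_n=f^{-n}(\mathbb R)$ all lie in $X$. They increase with $n$, and

$$L_1=i\mathbb R\ \cup\ \{z:\operatorname{Im}z\in\pi\mathbb Z\}.$$

### The loops

Let $r\ge\max(R,\pi)$. Choose a multiple $s_n$ of $\pi$ in $[r_n,2r_n]$, and put

$$S_n=\{|\operatorname{Im}z|<s_n\},\qquad \rho_n=4r_n.$$

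Condition (a) holds because $\partial S_n\subset L_1$. If $z\in S_n$ and $|z|\ge4r_n$, then $|\operatorname{Re}z|\ge2r_n$, so

$$|f(z)|\ge\sinh 2r_n=2\sinh r_n\cosh r_n\ge4r_{n+1}.$$

This is (b). Lemma 1 gives a simply connected domain $G$ with $D(r)\subset G\subset D(4r)$ and $\partial G\subset X$. Taking $r=4^m\max(R,\pi)$ for $m=0,1,2,\dots$ yields the required domains $G_0\subset G_1\subset\cdots$.

### Connectedness

Let $L=\bigcup_nL_n\subset X$. It suffices to show that $L$ is connected and $X\subset\overline L$.

The set $L_1$ is path-connected and cuts the plane into half-strips. The closure of each half-strip is mapped by $\cosh$ homeomorphically onto the closed upper or lower half-plane. Suppose that $L_n$ is path-connected, and let $z\in L_{n+1}\setminus L_1$. Join $f(z)$ to $\mathbb R$ by a path in $L_n$, stopping at the first real point. Pulling this path back to the closed half-strip containing $z$ joins $z$ to $L_1$ within $L_{n+1}$. By induction every $L_n$ is path-connected, and hence so is $L$.

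Finally, suppose that a disc $\Delta$ of radius $\varepsilon$ about a point $z\in X$ misses $L$. Then each $f^n(\Delta)$ misses $L_1$, so it lies in a horizontal strip of height $\pi$. Cauchy's estimate for $w\mapsto\exp\big(i(f^n(w)-f^n(z))\big)$ on $\Delta$ gives $|(f^n)'(z)|\le e^\pi/\varepsilon$ for all $n$. On the other hand, $(f')^2=\cosh^2-1$, so

$$|(f^n)'(z)|^2=\prod_{k=1}^n\big|f^k(z)^2-1\big|.$$

No factor vanishes, since $z\notin L$. The factors tend to infinity, since $z\in I(f)$. So the product is unbounded, a contradiction.

This completes the proof of Theorem A. ∎

## 3. The general case

Let $f$ and $X$ be as in Theorem B, and let $d$ bound the local degrees of $f$. Fix $b>0$ such that $e^b$ exceeds $|f(0)|$ and the moduli of all critical values. The components of $\{|f|>e^b\}$ are called *tracts*. They do not contain $0$.

We use the following published facts. They hold for every transcendental entire function of finite order whose critical and asymptotic values lie, together with $f(0)$, in $D(e^b)$.

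- **(F1)** The set $I(f)$ is nonempty [Er]. Every $z\in I(f)$ is joined to $\infty$ by a simple curve whose points other than $z$ lie in $A(f)$ [RRS, Theorem 1.2].
- **(F2)** For each tract $T$ there is a conformal isomorphism $h:\{\operatorname{Re}\zeta>b\}\to T$ with $f\circ h=\exp$ [EL, §2].
- **(F3)** Along any curve tending to $\infty$ in a tract, a continuous branch of the argument satisfies $\arg z=O(\log|z|)$ [RRRS, Appendix A, Spiral Theorem].

### A substitute for the real axis

By (F1), there is a simple curve to $\infty$ in $A(f)\cap\{|w|>e^b\}$. Lift it under $f$ to a simple curve $\gamma_0$ in a tract. Then $\gamma_0$ tends to $\infty$ and lies in $X$.

Starting from $\gamma_0$, treat the critical values in turn. For each one not yet covered, add the curve given by (F1), stopping it if it meets the set already built. The result is a closed set $\Gamma\subset X$ containing all critical values, and $\Gamma\cup\{\infty\}$ is a finite topological tree.

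Hence $W=\mathbb C\setminus\Gamma$ is a simply connected domain containing no critical or asymptotic values. So $f$ maps each component of $f^{-1}(W)$ conformally onto $W$. We call these components *tiles*. They replace the half-strips of Section 2.

**Lemma 2.** *There is $C>0$ with the following property. If $\rho\ge16$, and $z,z'$ lie in the same tile with $|f(z)|,|f(z')|<\rho$, then*

$$|z|\le\max(1,|z'|)\,(\log\rho)^C.$$

*Proof.* Let $g$ be a branch of $f^{-1}$ on $W$, and put $u=\log^+|g|$. Fix a Riemann map $\varphi:\mathbb D\to W$ and let $w_0=\varphi(0)$. It suffices to show that

$$|u(w)-u(w_0)|=O(\log\log\rho)\qquad\text{for }w\in W\cap D(\rho),\ \rho\ge16,$$

uniformly in $g$. All constants below are independent of $g$.

Fix $a\ge b+1$ so large that $D(e^a)$ contains $w_0$ and the initial point of $\gamma_0$. If $\Omega\subset\mathbb C\setminus\{0\}$ is a simply connected domain, Koebe's theorem shows that its hyperbolic density (of curvature $-1$) is at least $1/(2|z|)$. Therefore

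$$\big|\log^+|z_1|-\log^+|z_2|\big|\le2\operatorname{dist}_\Omega(z_1,z_2)\qquad(z_1,z_2\in\Omega). \tag{2}$$

*Step 1: a local bound.* Given $v\in\mathbb C$, choose $\delta>0$ such that $\{0<|w-v|<2\delta\}$ contains no critical value. Put $B_v=\{|w-v|<\delta\}$. Since $f$ has no finite asymptotic values, each component $\Omega$ of $f^{-1}(\{|w-v|<2\delta\})$ is the image of a conformal map $\psi:\mathbb D\to\Omega$ with

$$f(\psi(\xi))=v+2\delta\xi^k\qquad\text{for some }1\le k\le d.$$

Thus $\Omega\cap f^{-1}(B_v)\subset\psi(D(2^{-1/d}))$. This set is bounded, and its hyperbolic diameter in $\Omega$ depends only on $d$. At most one $\Omega$ contains $0$, and (2) applies to all the others. So the oscillation of $\log^+|z|$ on each component of $f^{-1}(B_v)$ is bounded by a constant depending only on $B_v$.

*Step 2: the case $|w|\le e^a$.* The tree $\Gamma\cup\{\infty\}$ is locally connected. By Carathéodory's theorem [Po, Theorem 2.1], $\varphi$ extends to a continuous map $\overline{\mathbb D}\to\hat{\mathbb C}$. The set

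$$E=\{t\xi:\ 0\le t\le1,\ \xi\in\overline{\mathbb D},\ |\varphi(\xi)|\le e^a\}$$

is compact, and $\varphi$ is finite on it. Cover $\varphi(E)$ by finitely many discs $B_v$.

Let $w=\varphi(\xi)\in W$ with $|w|\le e^a$. By uniform continuity of $\varphi$ on $E$, the path $\varphi([0,\xi])$ splits into $N$ subpaths, each lying in one of these discs, with $N$ independent of $w$. Applying Step 1 to their images under $g$ gives

$$|u(w)-u(w_0)|\le C_1\qquad(w\in W,\ |w|\le e^a). \tag{3}$$

*Step 3: the case $|w|>e^a$.* Follow a path in $W$ from $w$ to $w_0$ until it first meets $\partial D(e^a)$, at $w_1$ say. Lift this part under $\exp$ to a path $\alpha$ in $P=\{\operatorname{Re}\zeta\ge a\}$. Its endpoints $\zeta$ and $\zeta_1$ satisfy $e^\zeta=w$ and $e^{\zeta_1}=w_1$, and we may assume $|\operatorname{Im}\zeta_1|\le\pi$.

The part of $\gamma_0$ after its last point on $\partial D(e^a)$ lifts to a fixed curve $\beta$ in $P$, running from $\partial P$ to $\infty$. By (F3), $\beta$ lies in a sector $\{x+iy:|y|\le cx\}$. Fix an integer $m$ with $2\pi m>ca+\pi$. The point $\zeta_1$ lies between the curves $\beta\pm2\pi im$, and $\alpha$ meets neither of them. Hence

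$$|\operatorname{Im}\zeta|\le c\operatorname{Re}\zeta+2\pi m,\qquad\text{and so}\qquad|\zeta-\zeta_1|\le C_2\log|w|.$$

The path $g(\exp\alpha)$ lies in a tract. After precomposing the map $h$ of (F2) with a translation by a multiple of $2\pi i$, we have $g\circ\exp=h$ along $\alpha$. Both $\zeta$ and $\zeta_1$ have real part at least $b+1$, so their hyperbolic distance in $\{\operatorname{Re}\zeta>b\}$ is at most $2\log(1+|\zeta-\zeta_1|)$. By (2),

$$|u(w)-u(w_1)|\le4\log(1+C_2\log|w|).$$

Together with (3), applied to $w_1$, this proves the lemma. ∎

*Proof of Theorem B.* Choose $\mu>0$ with $\log M(t)\le t^\mu$ for all large $t$, and put $p=\mu C+2$. For large $r$, let $r_n=M^n(r)$ and $\rho_n=r_n^p$. Let $S_n$ be the union of $D(r_n)$ and all tiles that meet it.

Each tile is open, and is either contained in $S_n$ or disjoint from it. Hence $\partial S_n\subset f^{-1}(\Gamma)\subset X$, which gives (a).

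For (b), let $z\in S_n$ with $|f(z)|<\rho_{n+1}$. We may assume $z\notin D(r_n)$. Then $z$ shares a tile with some $z'\in D(r_n)$, and $|f(z')|<r_{n+1}\le\rho_{n+1}$. By Lemma 2,

$$|z|\le r_n\,(p\log r_{n+1})^C\le p^C r_n^{1+\mu C}<r_n^p,$$

provided $r>p^C$.

So for every large $r$, Lemma 1 gives a simply connected domain $G$ with $D(r)\subset G\subset D(r^p)$ and $\partial G\subset X$. Using the radii $r,r^p,r^{p^2},\dots$ gives an increasing sequence of such domains with union $\mathbb C$.

Finally, by (F1), any two points of $X$ are joined to $\infty$ by curves in $X$. For large $r$, both curves meet $\partial G$. This boundary is connected, because $G$ is bounded and simply connected. Hence $X$ is connected. ∎
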